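\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,natbib,algorithm,algpseudocode,theorem}
\theoremheaderfont{\scshape}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newcommand{\qed}{\hfill\ensuremath{\Box}}
\newenvironment{proof}{\noindent{\bf Proof}\hspace{0.5em}}{\qed\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\title{\bf Learning and Evaluating Heterogeneous Treatment Effects on the Same Full Sample with Any Machine Learning Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An experimenter who uses machine learning (ML) to estimate heterogeneous treatment effects needs data both to fit a model and to evaluate it. Existing methods either give up accuracy in one of these tasks or assume that the algorithm is stable. We show that, under mean squared error, neither concession is necessary. For bounded outcomes, we construct from an arbitrary ML algorithm a single scoring rule with two properties. Its mean squared error exceeds that of the algorithm trained on all $n$ units by at most $o(n^{-1/2})$. In addition, the same $n$ units yield asymptotically exact confidence intervals for its performance that are as short as those from an independent test sample of size $n$. This holds for every algorithm and every population, along a set of sample sizes of logarithmic density one. It covers sorted group average treatment effects with smoothed cutoffs, and tests of their homogeneity and rank-consistency. A widened interval is uniformly valid at the remaining sample sizes as well. We prove that no method can avoid exceptional sample sizes. We also show that when the learning curve has normalized slope $s$ between $1$ and $n^{1/3}$, the minimax cost of learning and evaluating together is $\sqrt{s/n}$, up to a factor $\sqrt{\log n}$.

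\bigskip
\noindent{\bf Key Words:} algorithmic stability, causal heterogeneity, conditional average treatment effect, learning curve, minimax rate, sample splitting
\end{abstract}

\section{Introduction}

Machine learning (ML) is now a standard tool for studying how treatment effects vary in a randomized experiment. Because little is known about the behavior of most ML algorithms, their estimates of the conditional average treatment effect (CATE) must be checked against the data. This creates a conflict. Every unit used for checking is withheld from the algorithm, and every unit given to the algorithm appears to be useless for checking. Researchers would like to have the model that all $n$ units would produce, together with the confidence intervals that $n$ fresh units would produce, and to assume nothing about the algorithm.

The usual methods do not achieve this. Suppose that the excess mean squared error after $t$ training units is $t^{-a}$ with $a<1/2$, as is common with many covariates. Holding out $m$ units adds about $mn^{-1-a}$ to the error and gives a standard error of order $m^{-1/2}$. The sum is at least of order $n^{-(1+a)/3}$, which is much larger than $n^{-1/2}$. Cross-fitting with a fixed number of folds evaluates models that trail the full-sample model by order $n^{-a}$, and its standard errors rely on properties of the algorithm.

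We prove that the conflict can be removed. Given any ML algorithm, we form a convex combination of $O(\log n)$ of its fits. At almost all sample sizes, this scoring rule is as accurate as the full-sample fit up to $o(n^{-1/2})$, and its performance can be estimated with the precision of an independent test sample of size $n$ (Theorem~\ref{thm:main}). The algorithm need not be stable, consistent, convergent, or symmetric in the data, and it need not improve with more data.

The proof combines three observations. First, under squared error, a rule that trails a new fit by $D$ can catch up by moving a distance of only $\sqrt D$, however far away the new fit lies. Second, a short move can be evaluated with few units. We therefore update the rule on blocks of geometrically decreasing size and evaluate each move on the following block. If the learning curve has slope $s/n$, each of the $O(\log n)$ moves adds about $s/n$ to the variance. Third, a bounded learning curve cannot be steep very often. In fact, $s\log n$ tends to zero at almost all sample sizes, which is what the argument needs.

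We apply the result to the sorted group average treatment effects (GATES) and to the two hypotheses studied by \citet{imai25}. We then give two lower bounds. They show that the slope of the learning curve is the right measure of difficulty, and that ``almost all sample sizes'' cannot be replaced by ``all sample sizes.'' Since the argument uses only a bounded response and squared error, it applies equally to regression and to probabilistic classification under the Brier score.

\paragraph{Related Literature.}
Our starting point is \citet{imai25}, who develop inference for the GATES of \citet{cher25}. Their results under sample splitting are free of assumptions on how the rule was learned. Their results under cross-fitting require stability and concern an average over training sets. The central limit theorems of \citet{bayle20} and \citet{fava25,fava26} concern the average performance of the fitted models, and require stability, convergence, or locality. Without such conditions, cross-fitted statistics can have non-normal limits \citep{he26} and inflated variances \citep{du26}. Neither stability nor the expected performance of an algorithm can be tested with useful power from a single sample without assumptions \citep{kim23,luo24}. We avoid these impossibility results by evaluating the one rule that is actually returned.

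Sequential validation \citep{blum99,luedtke16,wager24} is valid for every algorithm. It evaluates an average of rules trained on growing fractions of the sample, and so does not attain the accuracy of the full-sample fit. The work closest to ours is the cram method of \citet{jia24}. It has the same goal, and we borrow its idea of estimating a telescoping sum of performance differences with later observations. Its theory requires the fits at steps $t-1$ and $t$ to differ by order $t^{-1-\delta}$. The authors show how to force any algorithm to obey this condition, but we know of no guarantee that doing so preserves accuracy to order $n^{-1/2}$. Telescoping over geometric scales also appears in multilevel Monte Carlo \citep{giles08} and in recursive PAC-Bayes bounds \citep{wu24}.

Several other ingredients have precedents. The gain from moving along a segment under squared error underlies the star estimator \citep{audibert07}, and \citet{hoeven23} use curvature to offset martingale variance. Shrinking moves on shrinking blocks appear in the iterative localization of \citet{feldman20}. Updating only after a validated improvement is a device of monotone learning \citep{bousquet22}. \citet{attia22} and \citet{soloff24} stabilize black-box algorithms by regularization and by bagging. To our knowledge, none of these works obtains both full-sample accuracy and full-sample inference for arbitrary algorithms.

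\section{The Proposed Methodology}

We first define the problem and the procedure. We then give finite-sample bounds, deduce the main theorem, and apply it to the GATES. Throughout, $C$ and $c$ are positive universal constants that may change from line to line, and $x_+=\max(x,0)$.

\subsection{Setup}

Unit $i$ has covariates $X_i$, a binary treatment $T_i$, and potential outcomes $Y_i(1)$ and $Y_i(0)$. We observe $Y_i=Y_i(T_i)$. The CATE is $\tau(x)=\E\{Y_i(1)-Y_i(0)\mid X_i=x\}$.

\begin{assumption}[Random Sampling and Bernoulli Assignment]\label{asm:iid}
The triples $(Y_i(1),Y_i(0),X_i)$ are independent draws from one population. Independently of them, the $T_i$ are independent Bernoulli variables with known mean $p\in(0,1)$.
\end{assumption}

\begin{assumption}[Bounded Outcomes]\label{asm:bdd}
The outcome is scaled so that $\psi_i=Y_i(T_i-p)/\{p(1-p)\}$ satisfies $|\psi_i|\le1$.
\end{assumption}

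It follows that $\E(\psi_i\mid X_i)=\tau(X_i)\in[-1,1]$. We attach to each unit an independent variable $U_i$, uniform on $[-1/2,1/2]$, and write $Z_i=(X_i,T_i,Y_i,U_i)$. The symbols $\E_Z$ and $\Var_Z$ refer to a new unit $Z$ with the sample held fixed, and $\|g\|^2=\E_Z\,g(X)^2$.

An \emph{ML algorithm} is any sequence of measurable maps that turn $Z_1,\ldots,Z_t$, and possibly an independent random seed, into an estimate $f_t$ of the CATE. We take $f_t$ to have values in $[-1,1]$, since truncation to this range cannot increase its error. The accuracy of a scoring rule $g$ is
\begin{equation}\label{eq:V}
V(g)=\E_Z\{2\psi g(X)-g(X)^2\}=\|\tau\|^2-\|g-\tau\|^2 ,
\end{equation}
which lies in $[-3,1]$ when $|g|\le1$. Differences in $V$ are thus differences in mean squared error, with the sign reversed.

This criterion also has a policy interpretation, in the manner of \citet{schervish89}. If $g$ takes values in $[c_-,c_+]$, direct integration gives
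\[
\int_{c_-}^{c_+}\E_Z\big[\{\tau(X)-u\}\one\{g(X)>u\}\big]\,du=\tfrac12V(g)+\text{a term free of }g .
\]
The integrand is the net benefit of treating those whose score exceeds the cost $u$. Hence, if the fits are truncated to a fixed window of costs, however narrow, $V$ measures the welfare of the implied treatment rule averaged over that window.

Our benchmark is the best fit obtained at any training size up to $n$. Define
\begin{equation}\label{eq:slope}
V_t^*=\max_{u\le t}V(f_u),\qquad \rho(t)=\E V_t^*,\qquad
s_n=\max_{1\le k\le n/2}\frac nk\{\rho(n)-\rho(n-k)\}.
\end{equation}
In particular, $V_n^*\ge V(f_n)$. We call $\rho$ the \emph{learning curve} and $s_n$ its \emph{slope} at $n$. For every algorithm, $\rho$ is bounded and nondecreasing. The procedure uses neither quantity.

The targets of inference have the form $\theta(g)=\E_Z\,\phi(g(X),Z)$ with $|\phi|\le1$. We abbreviate $\phi(g(X),Z)$ to $\phi(g)$. Let $\bar\phi$ be the average of $\phi$ over $U$. We call $\phi$ \emph{$\Lambda$-smooth} if the averages of $\phi$ and of $\phi^2$ over $U$ are $\Lambda$-Lipschitz in the first argument. For example, $\phi(v,Z)=(2\psi v-v^2)/3$ is $3$-smooth and gives $\theta=V/3$. The moments that determine the best linear predictor of the CATE given the score \citep{cher25} are also smooth targets.

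\subsection{The Scoring Rule and the Estimator}

Let $n\ge100$, and fix an integer $1\le m\le n/8$. Our default is $m=\lceil\sqrt n\log n\rceil$. Put $n_0=\lceil n/\log n\rceil$. The first $2n_0$ units form a \emph{pilot}, whose second half is the block $B_0$. The function $\phi$ may be chosen using the pilot.

Let $J$ be the largest integer with $2^{J+1}m\le n/2$. Divide the end of the sample into consecutive blocks $B_1,\ldots,B_{J+1}$ of sizes $b_j=2^{J+1-j}m$, so that $B_{J+1}$ consists of the last $m$ units. If $t_j$ denotes the number of units that precede $B_j$, then
\begin{equation}\label{eq:blocks}
n/8<b_1\le n/4,\qquad n-t_j<2b_j\le n/2,\qquad 2n_0\le n/2\le t_1 .
\end{equation}
We write $\PP_j$ for the average over $B_j$, and $\PP_*$ for the average over all $n_*=n-2n_0$ units outside the pilot.

\begin{algorithm}[t]
\caption{Construction of the Scoring Rule}\label{alg}
\textbf{Input}: Data $Z_1,\ldots,Z_n$, an ML algorithm, last block size $m$\\
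\textbf{Output}: Rules $g_0,\ldots,g_J$ and the final rule $\hat g=g_J$
\begin{algorithmic}[1]
\State Let $g_0$ maximize $\PP_0(2\psi f-f^2)$ over $f\in\{f_1,\ldots,f_{n_0}\}$
\For{$j=1,\ldots,J$}
\State $\lambda_j\gets160\log n/b_j$
\For{each $f\in\{f_1,\ldots,f_{t_j}\}$}
\State $\hat D\gets\PP_j\{(\psi-g_{j-1})^2-(\psi-f)^2\}$ and $\hat q\gets\PP_j(f-g_{j-1})^2$
\State $\gamma\gets\min\{1,\ 2\hat D_+/\hat q+4\sqrt{\lambda_j/\hat q}\}$, with $\gamma=1$ if $\hat q=0$ \Comment{Step size}
\State $\hat G\gets\gamma\hat D+\gamma(1-\gamma)\hat q$ \Comment{Estimated gain}
\EndFor
\State Select the $f$ with the largest $\hat G$, along with its $\gamma$
\State $g_j\gets g_{j-1}+\gamma(f-g_{j-1})$ if $\hat G>26\lambda_j$, and $g_j\gets g_{j-1}$ otherwise
\EndFor
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg} constructs the rule $\hat g$, with ties broken by the smallest index. Its step size is not the one that maximizes accuracy. The step is made just long enough to catch up with a new fit, because a longer move would be harder to evaluate. We estimate $\theta(\hat g)$ by
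\begin{equation}\label{eq:est}
\hat\theta=\PP_*\phi(g_0)+\sum_{j=1}^J\PP_{j+1}\{\bar\phi(g_j)-\bar\phi(g_{j-1})\},
\end{equation}
and we set $\hat\sigma^2=\PP_*\phi(g_0)^2-\{\PP_*\phi(g_0)\}^2$.

\subsection{Estimation and Inference}

The first theorem bounds the loss in accuracy and the estimation error in terms of the learning curve alone.

\begin{theorem}[Finite-Sample Bounds for Any Algorithm]\label{thm:finite}
Suppose Assumptions~\ref{asm:iid} and~\ref{asm:bdd} hold, and let
\[
\epsilon_n=\rho(n)-\rho(n_0)+s_n\log n+\frac{n\log n}{m^2}+\frac{\log n}{\sqrt n}.
\]
For every ML algorithm, $\E\|\hat g-g_0\|^2\le C\epsilon_n$ and
\begin{equation}\label{eq:regret}
\E\{V_n^*-V(\hat g)\}_+\le C\min_{m\le b\le n}\left(\frac{s_nb}{n}+\frac{b^2}{n^2}+\frac{\log n}{b}\right).
\end{equation}
Moreover,
\begin{equation}\label{eq:expansion}
\hat\theta-\theta(\hat g)=(\PP_*-\E_Z)\phi(g_0)+M ,
\end{equation}
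where both terms have mean zero. If $\phi$ is $\Lambda$-smooth, then $n\,\E M^2\le C\Lambda^2\epsilon_n$.
\end{theorem}
Supplementary Appendix~\ref{app:finite} contains the proof. The first term in Equation~\eqref{eq:expansion} is the error of an ordinary test set of size $n_*\sim n$. What remains is to control the slope. A set $\cN$ of positive integers has \emph{logarithmic density one} if $\sum_{n\in\cN,\,n\le N}1/n\sim\log N$.

\begin{proposition}[Learning Curves Are Rarely Steep]\label{prop:slope}
For every algorithm and population, every integer $N\ge2$, and every $x>0$,
\begin{equation}\label{eq:count}
\#\{n\in(N,2N]:s_n>x\}\le\frac{2N\{\rho(2N)-\rho(\lceil N/2\rceil)\}}{x}\le\frac{8N}{x}.
\end{equation}
Furthermore, $s_n\log n\to0$ along a set $\cN$ of logarithmic density one.
\end{proposition}
The proof appears in Supplementary Appendix~\ref{app:slope}. Together, these two results give our main theorem.

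\begin{theorem}[Full-Sample Learning with Full-Sample Inference]\label{thm:main}
Fix any ML algorithm and any population satisfying Assumptions~\ref{asm:iid} and~\ref{asm:bdd}, and let $m=\lceil\sqrt n\log n\rceil$. The following statements hold as $n\to\infty$ along any set on which $s_n\log n\to0$, and hence along a nonrandom set $\cN$ of logarithmic density one.
\begin{enumerate}
\item[(a)] The rule $\hat g$ matches every fit of the algorithm, including the full-sample fit:
\[
\E\Big(\|\hat g-\tau\|^2-\min_{t\le n}\|f_t-\tau\|^2\Big)_+=o(n^{-1/2}).
\]
\item[(b)] Let $\phi$ be $\Lambda$-smooth with $\Lambda$ fixed. Then $\hat\sigma^2-\Var_Z\phi(\hat g)\to0$ in probability. If also $1/\Var_Z\phi(\hat g)$ is bounded in probability, then
\[
\frac{\sqrt n\,\{\hat\theta-\theta(\hat g)\}}{\hat\sigma}\ \stackrel{d}{\longrightarrow}\ N(0,1).
\]
\end{enumerate}
\end{theorem}
See Supplementary Appendix~\ref{app:main} for the proof. An independent test sample of size $n$ would estimate $\theta(\hat g)$ by a sample mean with variance $\Var_Z\phi(\hat g)/n$. Part~(b) says that the interval $\hat\theta\pm z_{\alpha/2}\hat\sigma/\sqrt n$, where $z_{\alpha/2}$ is the upper normal quantile, has the same asymptotic coverage and length as the interval from that sample.

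For regular learning curves there are no exceptional sample sizes. If $\rho(t+1)-\rho(t)=O(t^{-1-a})$ for some $a>0$, however small, then $s_n\log n\to0$ along all integers. This condition restricts only the accuracy of the fits, which may themselves change completely from one training size to the next.

A researcher does not know whether the sample size at hand is exceptional. The next interval does not require this knowledge. For $i\in B_{j+1}$ with $1\le j\le J$, let
\[
\xi_i=\{\bar\phi(g_j(X_i),Z_i)-\bar\phi(g_{j-1}(X_i),Z_i)\}/b_{j+1},\qquad Q=\sum_i\xi_i^2 .
\]
For $\delta\in(0,1)$, define the observable correction
\[
w=\min_{k\in\mathbb Z:\ 2^k\sqrt n\le m/4}\left\{2^k\sqrt n\,Q+\frac{\log(6\cdot2^{|k|}/\delta)}{2^k\sqrt n}\right\}.
\]

\begin{theorem}[Coverage at Every Sample Size]\label{thm:cover}
Under Assumptions~\ref{asm:iid} and~\ref{asm:bdd}, for every algorithm, every $\alpha\in(0,1)$, and every $\phi$ with $|\phi|\le1$, smooth or not,
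\[
\Pr\left\{|\hat\theta-\theta(\hat g)|\le\frac{z_{\alpha/2}(\hat\sigma+n^{-1/8})}{\sqrt{n_*}}+w\right\}\ge1-\alpha-\delta-C_\alpha n^{-1/4},
\]
where $C_\alpha$ depends only on $\alpha$. In the setting of Theorem~\ref{thm:main}(b), $\sqrt n\,w\to0$ in probability for every fixed $\delta$.
\end{theorem}
We prove this in Supplementary Appendix~\ref{app:cover}. Since $\delta$ may be as small as we like, protection against exceptional sample sizes costs an arbitrarily small fraction of the interval's asymptotic length along $\cN$.

\subsection{Sorted Groups and Nonparametric Tests}

Fix the number of groups $K\ge2$ and a bandwidth $h>0$, and sort units by $\hat g(X)+hU$. The perturbation breaks ties and affects only units whose scores lie within $h/2$ of a cutoff. For $1\le k<K$, let $c_k$ be the empirical $k/K$ quantile of $g_0(X_i)+hU_i$ over $B_0$, and put $c_0=-\infty$ and $c_K=\infty$. The GATES of the final rule are
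\[
\tau_k=\E_Z\{\tau(X)\mid c_{k-1}<\hat g(X)+hU\le c_k\},\qquad k=1,\ldots,K .
\]
Equivalently, $\tau_k$ is a size-weighted average of the unperturbed GATES of $\hat g$ over shifts of the cutoffs by at most $h/2$.

Write $I_k(v,U)=\one\{c_{k-1}<v+hU\le c_k\}$. Let $\hat\tau_k$ be the ratio of the estimators in Equation~\eqref{eq:est} for $\phi=\psi I_k$ and for $\phi=I_k$. Let $\hat\sigma_k^2$ be $K$ times the sample variance of $\psi_i$ among the units outside the pilot with $I_k(g_0(X_i),U_i)=1$.

Homogeneity states that $(\tau_1,\ldots,\tau_K)$ lies in the cone $H$ of constant vectors. Rank-consistency states that it lies in the cone $H$ of nondecreasing vectors. In either case, we reject at level $\alpha<1/2$ when $\min_{\mu\in H}\sum_kn(\hat\tau_k-\mu_k)^2/\hat\sigma_k^2$ exceeds the $1-\alpha$ quantile of
\begin{equation}\label{eq:ref}
\min_{\mu\in H}\sum_{k=1}^K(\zeta_k-\mu_k/\hat\sigma_k)^2,\qquad \zeta\sim N(0,\mathbf I_K),
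\end{equation}
computed with the $\hat\sigma_k$ held fixed. This reference distribution is $\chi^2_{K-1}$ for homogeneity and chi-bar-squared for rank-consistency \citep{shapiro88}.

\begin{theorem}[GATES of the Final Rule]\label{thm:gates}
In the setting of Theorem~\ref{thm:main}, suppose that $\Var(\psi\mid X)$ is bounded away from zero. Along $\cN$, the population share of each group tends to $1/K$ in probability, and
\[
\left(\frac{\sqrt n(\hat\tau_k-\tau_k)}{\hat\sigma_k}\right)_{k=1}^K\ \stackrel{d}{\longrightarrow}\ N(0,\mathbf I_K).
\]
For each test, the probability that the null hypothesis is true and is rejected is at most $\alpha+o(1)$.
\end{theorem}
The proof is in Supplementary Appendix~\ref{app:gates}. The theorem includes the case of a constant CATE, in which the ranking produced by the algorithm may be pure noise.

\section{Limits on Learning and Evaluating Together}

We now ask whether another method could do better. A \emph{procedure} is any map, possibly randomized, from the $n$ observations to a square-integrable rule $\hat g$ and an estimate $\hat V$ of $V(\hat g)$. It may use complete knowledge of the ML algorithm and unlimited computation. All populations in this section satisfy Assumptions~\ref{asm:iid} and~\ref{asm:bdd}.

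\begin{theorem}[The Slope Determines the Minimax Cost]\label{thm:lower}
Let $n=Nr$ for integers $N\ge2$ and $r\ge1$, and put $s=\sqrt r$. There exist an ML algorithm and a finite family of populations, each with $s_n\le Cs$, such that every procedure satisfies
\[
\E\{V(f_n)-V(\hat g)\}\ge c/s\qquad\text{or}\qquad\E\{\hat V-V(\hat g)\}^2\ge cs/n
\]
for some population in the family.
\end{theorem}
Supplementary Appendix~\ref{app:lower} gives the proof. Define the cost of a procedure as $\E\{V(f_n)-V(\hat g)\}_+$ plus the root mean squared error of $\hat V$. If $s\le n^{1/3}$, then $1/s\ge\sqrt{s/n}$. The worst-case cost over algorithms and populations with $s_n\le Cs$ is therefore at least $c\sqrt{s/n}$. Conversely, for large $n$, Theorem~\ref{thm:finite} with $b=m=\lceil\sqrt{n\log n/s}\,\rceil$ bounds the cost of our procedure on this class by $C\sqrt{s\log n/n}$. The two bounds agree up to $\sqrt{\log n}$.

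The last theorem shows that exceptional sample sizes remain even for a fixed algorithm and population, and even if $n^{-1/2}$ is replaced by an arbitrarily slow rate. It is a slow-rate result in the style of \citet{devroye82}.

\begin{theorem}[Exceptional Sample Sizes Are Unavoidable]\label{thm:slow}
For every positive sequence $a_n\to0$, there is an ML algorithm with the following property. For every sequence of procedures, some fixed population satisfies
\[
\limsup_{n\to\infty}\ \Pr\big\{V(f_n)-V(\hat g)>a_n\ \text{ or }\ |\hat V-V(\hat g)|>a_n\big\}\ge1/8 .
\]
\end{theorem}
The proof is also in Supplementary Appendix~\ref{app:lower}.

\section{Concluding Remarks}

Under squared error, the first-order cost of evaluating an ML model on its own sample is governed by the slope of the learning curve, and no stability is needed. Because no learning curve is steep at many sample sizes, one experiment can almost always supply both full-sample accuracy and full-sample inference.

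The results have limits. The rule we evaluate is a combination of fits, not the full-sample fit itself. Its guarantee concerns mean squared error, or welfare averaged over a window of costs, and we do not claim that each of its GATES matches that of the full-sample fit. For unperturbed groups, Theorem~\ref{thm:cover} gives valid intervals for the numerator and denominator of each GATES, but we do not claim that they are short. We assume bounded outcomes and independent assignment. Finally, Algorithm~\ref{alg} uses up to $n$ fits and conservative constants, and we have not studied it numerically. It remains open whether the factor $\sqrt{\log n}$ between our upper and lower bounds can be removed, and whether logarithmic density can be replaced by natural density.

\clearpage
\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thesection}{S\arabic{section}}
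\renewcommand{\thelemma}{S\arabic{lemma}}

\begin{center}
\LARGE{\bf Supplementary Appendix}
\end{center}

Whenever we condition on an initial segment of the sample, we also condition on the random seed of the algorithm.

\section{Proof of Theorem~\ref{thm:finite}}\label{app:finite}

\paragraph{A high-probability event.}
Consider stage $j$ and a candidate $f\in\{f_1,\ldots,f_{t_j}\}$. Write $g=g_{j-1}$, $D=V(f)-V(g)$, and $q=\|f-g\|^2$. Given the first $t_j$ units, $f$ and $g$ are fixed, and $\hat D$ and $\hat q$ are averages of $b_j$ i.i.d.\ variables with means $D$ and $q$. The summands, $(f-g)(2\psi-f-g)$ and $(f-g)^2$, lie in $[-4,4]$ and have second moments at most $16q$.

Bernstein's inequality \citep[Theorem~2.10]{blm13} states that an average of $b$ independent centered variables, each bounded by $\kappa$ and of variance at most $v$, exceeds $\sqrt{2vL/b}+\kappa L/(3b)$ in absolute value with probability at most $2e^{-L}$. Taking $\kappa=8$, $v=16q$, and $L=5\log n$, we find that
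\begin{equation}\label{eq:good}
\max(|\hat D-D|,|\hat q-q|)\le\sqrt{q\lambda_j}+\lambda_j
\end{equation}
fails with probability at most $4n^{-5}$.

By Hoeffding's inequality, each pilot average $\PP_0(2\psi f_t-f_t^2)$ with $t\le n_0$ is within $\sqrt{40\log n/n_0}$ of $V(f_t)$, except with probability $2n^{-5}$. If this holds for all $t\le n_0$, then
\begin{equation}\label{eq:pilot}
V(g_0)\ge V^*_{n_0}-13\log n/\sqrt n .
\end{equation}
Let $\cE$ be the event that \eqref{eq:pilot} holds and that \eqref{eq:good} holds for all stages and candidates. There are at most $n^2$ such pairs, so $\Pr(\cE^c)\le n^{-2}$.

\paragraph{One stage.}
Define the gap before stage $j$ by $A_j=\{V^*_{t_j}-V(g_{j-1})\}_+$.

\begin{lemma}\label{lem:step}
On $\cE$, for $j=1,\ldots,J$,
\begin{enumerate}
\item[(i)] $V(g_j)\ge V(g_{j-1})$;
\item[(ii)] $\|g_j-g_{j-1}\|^2\le18A_j+288\lambda_j$;
\item[(iii)] $\{V^*_{t_j}-V(g_j)\}_+\le A_j/4+196\lambda_j$.
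\end{enumerate}
\end{lemma}

\begin{proof}
Drop the index $j$ and fix a candidate. Put $d=\sqrt q$, $\hat d=\sqrt{\hat q}$, and $\eta=\sqrt\lambda$. By Equation~\eqref{eq:V}, the true gain from the proposed step is
\[
G=V(g+\gamma(f-g))-V(g)=\gamma D+\gamma(1-\gamma)q=D+(1-\gamma)(\gamma q-D).
\]
We claim that
\begin{equation}\label{eq:claims}
G\ge D,\qquad\gamma d\le3\sqrt{D_+}+12\eta .
\end{equation}
Equation~\eqref{eq:good} gives $\hat q\le(d+\eta)^2$. When $d\ge2\eta$, it also gives $\hat q\ge d^2-d\eta-\eta^2\ge(d-2\eta)^2$. Hence $\hat d\le d+\eta$ and $d\le\hat d+2\eta$.

If $\hat d\le4\eta$, then $\gamma=1$ and $d\le6\eta$, so \eqref{eq:claims} holds. Suppose instead that $\hat d>4\eta$. Then $d>3\eta$, $\hat d\le4d/3$, and $d\le3\hat d/2$. Consequently $|\hat D-D|\le4d\eta/3\le2\hat d\eta$, and
\[
\frac Dq\le\frac{16}{9}\cdot\frac{\hat D_++2\hat d\eta}{\hat q}\le\frac{2\hat D_+}{\hat q}+\frac{4\eta}{\hat d}.
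\]
Thus $\gamma=1$ or $\gamma q\ge D$, and in either case $G\ge D$. Also,
\[
\gamma d\le\frac{2d(D_++4d\eta/3)}{\hat q}+\frac{4\eta d}{\hat d}\le\frac{9D_+}{2d}+12\eta .
\]
Since $\gamma d\le d$ and $\min\{d,9D_+/(2d)\}\le3\sqrt{D_+}$, this proves \eqref{eq:claims}. Every candidate has $D_+\le A$, so (ii) follows.

By \eqref{eq:good} and \eqref{eq:claims}, every candidate satisfies
\begin{equation}\label{eq:gainerror}
|\hat G-G|\le2\gamma(d\eta+\lambda)\le6\sqrt{\lambda D_+}+26\lambda .
\end{equation}
Suppose a step is taken. If the selected candidate has $D>0$, then $G\ge D>0$. Otherwise, \eqref{eq:gainerror} gives $G\ge\hat G-26\lambda>0$. This proves (i), and also (iii) when $A=0$.

Now suppose $A>0$, and let $e=6\sqrt{\lambda A}+26\lambda$. The best candidate has $D=A$, and hence $\hat G\ge A-e$. If a step is taken, its true gain is therefore at least $A-2e$. If no step is taken, then $A-e\le26\lambda\le e$. In both cases the remaining gap is at most
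\[
2e=12\sqrt{\lambda A}+52\lambda\le A/4+196\lambda ,
\]
which proves (iii).
\end{proof}

\paragraph{All stages.}
On $\cE$, Lemma~\ref{lem:step}(iii) gives, for $j<J$,
\[
A_{j+1}\le A_j/4+196\lambda_j+V^*_{t_{j+1}}-V^*_{t_j}.
\]
By \eqref{eq:slope} and \eqref{eq:blocks},
\begin{equation}\label{eq:drift}
\rho(n)-\rho(t_j)\le2s_nb_j/n .
\end{equation}
Let $x_j=\E(A_j\one_\cE)$. Since $b_j=2b_{j+1}$ and $\lambda_{j+1}=2\lambda_j$, we obtain
$x_{j+1}\le x_j/4+98\lambda_{j+1}+4s_nb_{j+1}/n$. Induction on $j$ yields
\begin{equation}\label{eq:gap}
x_j\le4^{1-j}x_1+8s_nb_j/n+112\lambda_j .
\end{equation}
Here $x_1\le4$, and also $x_1\le\rho(n)-\rho(n_0)+13\log n/\sqrt n$ by \eqref{eq:pilot}.

On $\cE$, Lemma~\ref{lem:step}(i) implies $V(\hat g)\ge V(g_{j-1})\ge V^*_{t_j}-A_j$ for every $j\le J$. We also have $4^{1-j}=(b_j/b_1)^2\le64b_j^2/n^2$. Therefore, by \eqref{eq:drift} and \eqref{eq:gap},
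\[
\E\{V_n^*-V(\hat g)\}_+\le\frac{2s_nb_j}{n}+x_j+\frac4{n^2}\le C\left(\frac{s_nb_j}n+\frac{b_j^2}{n^2}+\frac{\log n}{b_j}\right).
\]
Every $b\in[m,n]$ is within a factor of $8$ of one of $b_1,\ldots,b_J$. This proves \eqref{eq:regret}.

Next, define the total movement
\[
W=n\sum_{j=1}^J\frac{\|g_j-g_{j-1}\|^2}{b_{j+1}} ,
\]
which is always at most $8n$. Lemma~\ref{lem:step}(ii), Equation~\eqref{eq:gap}, and $J\le\log_2n$ give
\begin{equation}\label{eq:W}
\E W\le\frac8n+Cn\sum_{j=1}^J\left(\frac{2^{1-j}x_1}{b_1}+\frac{s_n}{n}+\frac{\log n}{b_j^2}\right)\le C\epsilon_n .
\end{equation}
By the Cauchy--Schwarz inequality, $\|\hat g-g_0\|^2\le(W/n)\sum_jb_{j+1}\le W$.

Finally, write $\theta(\hat g)=\theta(g_0)+\sum_j\{\theta(g_j)-\theta(g_{j-1})\}$. Since $\E_Z\bar\phi(g)=\theta(g)$, Equation~\eqref{eq:expansion} holds with
\[
M=\sum_{j=1}^J(\PP_{j+1}-\E_Z)\{\bar\phi(g_j)-\bar\phi(g_{j-1})\}.
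\]
The first term of \eqref{eq:expansion} has mean zero given the pilot. The rules $g_{j-1}$ and $g_j$ are determined before $B_{j+1}$ begins, so the terms of $M$ are martingale differences. If $\phi$ is $\Lambda$-smooth, the $j$th term has conditional variance at most $\Lambda^2\|g_j-g_{j-1}\|^2/b_{j+1}$. Hence $n\E M^2\le\Lambda^2\E W\le C\Lambda^2\epsilon_n$. \qed

\section{Proof of Proposition~\ref{prop:slope}}\label{app:slope}

The first part is the usual covering argument for a one-sided maximal function. Call $n\in(N,2N]$ steep if $s_n>x$. Each steep $n$ has some $k\le n/2$ with $\rho(n)-\rho(n-k)>xk/(2N)$. Select the interval $(n-k,n]$ for the largest steep $n$. Repeat with the largest steep integer not exceeding $n-k$, and continue until none remains. The selected intervals are disjoint, cover all steep integers, and lie in $(\lceil N/2\rceil,2N]$. Because $\rho$ is nondecreasing, their total length is at most $2N\{\rho(2N)-\rho(\lceil N/2\rceil)\}/x$. This proves \eqref{eq:count}.

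Let $u_l=\rho(2^{l+1})-\rho(2^{l-1})$ for $l\ge1$, so that $\sum_lu_l\le8$. Let $E_\varepsilon=\{n:s_n\log n>\varepsilon\}$. If $n\in E_\varepsilon\cap(2^l,2^{l+1}]$, then $s_n>\varepsilon/(l+1)$. Applying \eqref{eq:count} with $N=2^l$ gives
\[
\sum_{n\in E_\varepsilon,\ 2<n\le2^{L+1}}\frac1n\le\frac2\varepsilon\sum_{l=1}^L(l+1)u_l=o(L),
\]
where the last step is Kronecker's lemma. Thus each $E_\varepsilon$ has logarithmic density zero.

Choose $N_1<N_2<\cdots$ such that $\sum_{n\in E_{1/i},\,n\le N}1/n\le(\log N)/i$ for all $N\ge N_i$. Let $E=\bigcup_i\{E_{1/i}\cap[N_i,N_{i+1})\}$. For $N\in[N_i,N_{i+1})$, we have $E\cap[1,N]\subset E_{1/i}$, so $E$ has logarithmic density zero. Along its complement $\cN$, we have $s_n\log n\to0$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Fix $\kappa\ge1$ and take $b=\kappa m$ in \eqref{eq:regret}. For large $n$,
\[
\sqrt n\,\E\{V_n^*-V(\hat g)\}_+\le C\left(\kappa s_n\log n+\frac{\kappa^2\log^2n}{\sqrt n}+\frac1\kappa\right).
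\]
Let $n\to\infty$ and then $\kappa\to\infty$. In view of Equation~\eqref{eq:V}, this proves (a).

Since $\rho$ converges and $n_0\to\infty$, we have $\rho(n)-\rho(n_0)\to0$. Also $n\log n/m^2\le1/\log n$. Hence $\epsilon_n\to0$, and Theorem~\ref{thm:finite} shows that $\sqrt nM$ and $\|\hat g-g_0\|$ tend to zero in probability.

Put $\sigma^2=\Var_Z\phi(g_0)$. Smoothness gives $|\sigma^2-\Var_Z\phi(\hat g)|\le3\Lambda\|\hat g-g_0\|$. Boundedness gives $\E(\hat\sigma^2-\sigma^2)^2\le C/n$. This proves the first claim of (b).

Given the pilot, $(\PP_*-\E_Z)\phi(g_0)$ is an average of $n_*$ i.i.d.\ centered variables bounded by $2$. By the Berry--Esseen theorem, when $\sigma>0$,
\begin{equation}\label{eq:BE}
\sup_x\Big|\Pr\big\{\sqrt{n_*}(\PP_*-\E_Z)\phi(g_0)\le x\sigma\mid\text{pilot}\big\}-\Phi(x)\Big|\le\frac{C}{\sigma\sqrt n},
\end{equation}
where $\Phi$ is the standard normal distribution function. Under the condition in (b), the right side tends to zero in probability. Since $n_*/n\to1$, Equation~\eqref{eq:expansion} and Slutsky's lemma complete the proof. \qed

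\section{Proof of Theorem~\ref{thm:cover}}\label{app:cover}

We bound $M$ with an exponential supermartingale of the kind used by \citet{fan15}. Let $\E_{i-1}$ denote expectation given the first $i-1$ units. Then $M=\sum_i(\xi_i-\E_{i-1}\xi_i)$ and $|\xi_i|\le2/m$. Since $e^{y-y^2}\le1+y$ for $y\ge-1/2$, every fixed $\nu$ with $|\nu|\le m/4$ satisfies
\[
\E_{i-1}\exp(\nu\xi_i-\nu^2\xi_i^2)\le1+\nu\E_{i-1}\xi_i\le\exp(\nu\E_{i-1}\xi_i).
\]
Thus $\E\exp(\nu M-\nu^2Q)\le1$. Apply Markov's inequality at $\nu=\pm2^k\sqrt n$, with error probability $\delta2^{-|k|}/6$ for each. These probabilities sum to at most $\delta$, so $\Pr(|M|>w)\le\delta$.

Now consider the first term of \eqref{eq:expansion}, with $\sigma^2=\Var_Z\phi(g_0)$. By Chebyshev's inequality,
\[
\Pr(\hat\sigma+n^{-1/8}/2<\sigma)\le\Pr(\sigma^2-\hat\sigma^2>n^{-1/4}/4)\le Cn^{-1/2}.
\]
It therefore suffices to bound the probability, given the pilot, that
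\[
\sqrt{n_*}\,|(\PP_*-\E_Z)\phi(g_0)|>z_{\alpha/2}(\sigma+n^{-1/8}/2).
\]
If $\sigma\le n^{-1/4}$, Chebyshev's inequality bounds it by $4n^{-1/4}/z_{\alpha/2}^2$. If $\sigma>n^{-1/4}$, Equation~\eqref{eq:BE}, which does not use smoothness, bounds it by $\alpha+Cn^{-1/4}$. This proves the coverage statement.

If $\phi$ is $\Lambda$-smooth and $\epsilon_n\to0$, then $n\E Q\le\Lambda^2\E W\to0$ by \eqref{eq:W}. Since $m/\sqrt n\to\infty$, every fixed $k\ge0$ is eventually allowed in the definition of $w$. Hence $\sqrt n\,w\le2^knQ+2^{-k}\log(6\cdot2^k/\delta)$. Let $n\to\infty$ and then $k\to\infty$. \qed

\section{Proof of Theorem~\ref{thm:gates}}\label{app:gates}

Write $p_k(g)=\E_ZI_k(g(X),U)$ and $\tau_k(g)=\E_Z\{\psi I_k(g(X),U)\}/p_k(g)$, so that $\tau_k=\tau_k(\hat g)$. The average of $I_k(v,U)$ over $U$ is $(1/h)$-Lipschitz in $v$. Hence $I_k$ and $\psi I_k$ are $(1/h)$-smooth.

The fits $f_1,\ldots,f_{n_0}$ are independent of $B_0$, and each $f_t(X)+hU$ has a continuous distribution. The Dvoretzky--Kiefer--Wolfowitz inequality and a union bound over these fits give $p_k(g_0)\to1/K$ in probability. Since $\|\hat g-g_0\|\to0$ in probability, we also have $p_k(\hat g)\to1/K$ and $\tau_k(\hat g)-\tau_k(g_0)\to0$ in probability.

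Let $\hat p_k$ be the denominator of $\hat\tau_k$, and write $I_k^0=I_k(g_0(X),U)$. Apply \eqref{eq:expansion} to both the numerator and the denominator. This gives $\hat p_k\to1/K$ in probability, and
\begin{align*}
\hat p_k(\hat\tau_k-\tau_k)
&=(\PP_*-\E_Z)(\psi I_k^0)-\tau_k(\PP_*-\E_Z)I_k^0+o_p(n^{-1/2})\\
&=\PP_*[\{\psi-\tau_k(g_0)\}I_k^0]+o_p(n^{-1/2}).
\end{align*}
Given the pilot, the vectors with coordinates $\{\psi-\tau_k(g_0)\}I_k^0$ are i.i.d., centered, and bounded. Their coordinates are uncorrelated because the groups are disjoint. The $k$th coordinate has variance $p_k(g_0)\sigma_k^2/K$, where $\sigma_k^2=K\Var_Z(\psi\mid I_k^0=1)$ lies in a fixed compact subset of $(0,\infty)$. Moreover, $\hat\sigma_k-\sigma_k\to0$ in probability.

Apply the Berry--Esseen theorem, conditionally on the pilot, to each fixed linear combination of the standardized coordinates. By the Cram\'er--Wold device, the vector with coordinates $\hat\zeta_k=\sqrt n(\hat\tau_k-\tau_k)/\hat\sigma_k$ converges to $N(0,\mathbf I_K)$. It is asymptotically independent of $(\hat\sigma_k)_k$, because the $\sigma_k$ are functions of the pilot.

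Each $H$ is a convex cone. If $(\tau_k)_k\in H$, then $(\tau_k)_k+H\subset H$, so the test statistic is at most $\min_{\mu\in H}\sum_k(\hat\zeta_k-\mu_k/\hat\sigma_k)^2$. The law in \eqref{eq:ref} is a mixture of chi-squared laws with mass at most $1/2$ at zero. Its $1-\alpha$ quantile is therefore a continuity point, and is continuous in $(\hat\sigma_k)_k$. Passing to subsequences along which $(\hat\sigma_k)_k$ converges in distribution proves the last claim. \qed

\section{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:slow}}\label{app:lower}

Any distribution of $(X,\psi)$ with $|\psi|\le1$ arises from an experiment with $p=1/2$, $Y(1)=\psi/2$, and $Y(0)=-\psi/2$. In that experiment, $(T,U)$ is independent of $(X,\psi)$. It therefore suffices to construct distributions of $(X,\psi)$.

\paragraph{A building block.}
A \emph{parity model} of dimension $r$ has a covariate $(S,\omega)$ that is uniform on $\{-1,1\}\times\mathbb F_2^r$. The functions $\chi_\beta(S,\omega)=S(-1)^{\beta\cdot\omega}$, for $\beta\in\mathbb F_2^r$, are orthonormal and have mean zero. The parameter is $(\iota,\beta)\in\{0,1\}\times\mathbb F_2^r$. The response equals $\chi_\beta(S,\omega)$ if $\iota=1$, and is an independent fair sign if $\iota=0$. The regression function is thus $\iota\chi_\beta$.

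Give the parameter the uniform prior. After $k$ observations, let $\cC_k$ be the set of $\beta$ for which $\chi_\beta$ agrees with every response. The posterior probability that $\iota=1$ is
\[
\pi_k=\frac{|\cC_k|2^{-r}}{|\cC_k|2^{-r}+2^{-k}} .
\]
The posterior mean $\bar\chi_k$ of the regression function is $\pi_k$ times the average of $\chi_\beta$ over $\cC_k$, and is zero if $\cC_k$ is empty.

\begin{lemma}\label{lem:parity}
\begin{enumerate}
\item[(i)] $\|\bar\chi_k\|^2\le2^{k-r}$.
\item[(ii)] Let $k\ge r$ and fix $(\iota,\beta)$. With probability at least $1-2^{r-k}$, the set $\cC_k$ equals $\{\beta\}$ if $\iota=1$ and is empty if $\iota=0$. Moreover, $\E\|\bar\chi_k-\iota\chi_\beta\|^2\le5\cdot2^{r-k}$.
\item[(iii)] With probability greater than $0.28$, the first $r$ vectors $\omega$ are linearly independent. In that case, $\cC_r$ has exactly one element and $\pi_r=1/2$.
\end{enumerate}
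\end{lemma}

\begin{proof}
For (i), if $\cC_k$ is not empty, orthonormality gives $\|\bar\chi_k\|^2=\pi_k^2/|\cC_k|\le\pi_k/|\cC_k|\le2^{k-r}$.

For (ii), each $\beta'$ belongs to $\cC_k$ with probability $2^{-k}$, unless $\iota=1$ and $\beta'=\beta$. A union bound gives the first claim. On that event, $\|\bar\chi_k-\iota\chi_\beta\|\le2^{r-k}$. Off that event, the squared norm is at most $4$.

For (iii), the probability is $\prod_{i=1}^r(1-2^{-i})>0.28$, and an invertible linear system has exactly one solution.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:lower}.}
Let the covariate include a label that is uniform on $N$ cells. Within each cell, let $\psi$ follow a parity model of dimension $r$ with its own parameter. These populations form the family. Give the $N$ parameters independent uniform priors, and let $f_t$ be the posterior mean of $\tau$ after $t$ units.

We first bound the slope for each fixed population. A cell with $k$ observations contributes $v_k/N$ to $V(f_t)$, where, with norms taken within the cell,
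\[
v_k=2\langle\bar\chi_k,\iota\chi_\beta\rangle-\|\bar\chi_k\|^2=\iota-\|\bar\chi_k-\iota\chi_\beta\|^2 .
\]
By Lemma~\ref{lem:parity}, $|v_k|\le3\cdot2^{(k-r)/2}$ for $k\le r$, and $\E|v_k-\iota|\le5\cdot2^{r-k}$ for $k\ge r$. Hence $\sum_k\E|v_{k+1}-v_k|\le C$.

The cell labels are independent of the sequence of observations within each cell. For $t\ge n/2$, the count in a cell after $t$ units is binomial with variance at least $r/4$, so each of its point probabilities is at most $C/\sqrt r$. Unit $t+1$ changes the fit in its own cell only. It follows that $\E|V(f_{t+1})-V(f_t)|\le C/(N\sqrt r)$. Since $V^*_{t+1}-V^*_t\le|V(f_{t+1})-V(f_t)|$, we conclude that $s_n\le Cn/(N\sqrt r)=Cs$.

Now fix a procedure, and let expectations include the prior. We regard the procedure's random seed as part of the data. Put $e=\hat g-f_n$. Since $V(g)=2\langle g,\tau\rangle-\|g\|^2$ and $f_n$ is the posterior mean of $\tau$,
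\begin{equation}\label{eq:bayes}
\E\{V(f_n)-V(\hat g)\}=\E\|e\|^2 .
\end{equation}
Let $\mathcal A$ be the set of cells that contain exactly $r$ observations with linearly independent vectors $\omega$. By Stirling's formula, a binomial variable with $Nr$ trials and success probability $1/N$ equals $r$ with probability at least $c/\sqrt r$. Lemma~\ref{lem:parity}(iii) then gives $\E|\mathcal A|\ge c_0N/s$ for a universal $c_0>0$.

For a cell $a\in\mathcal A$, let $\hat\chi_a$ be the unique consistent parity function, extended by zero outside the cell. These functions are orthogonal, with $\|\hat\chi_a\|^2=1/N$. Under the posterior, the cells are independent, and $\tau$ on cell $a$ equals $0$ or $\hat\chi_a$ with equal probability. In particular, $\langle f_n,\hat\chi_a\rangle=1/(2N)$. Using $(x+y)^2\ge x^2/2-y^2$ and Bessel's inequality,
\[
\Var\{V(\hat g)\mid\text{data}\}\ge\sum_{a\in\mathcal A}\langle\hat g,\hat\chi_a\rangle^2
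=\sum_{a\in\mathcal A}\Big(\frac1{2N}+\langle e,\hat\chi_a\rangle\Big)^2
\ge\frac{|\mathcal A|}{8N^2}-\frac{\|e\|^2}{N}.
\]
Consequently,
\[
\E\{\hat V-V(\hat g)\}^2\ge\frac1N\left(\frac{c_0}{8s}-\E\|e\|^2\right).
\]
Either \eqref{eq:bayes} is at least $c_0/(16s)$, or the last display is at least $c_0/(16Ns)=c_0s/(16n)$. An inequality that holds on average over the prior holds for some population in the family. \qed

\paragraph{Proof of Theorem~\ref{thm:slow}.}
Choose positive integers $r_l$ with $r_{l+1}\ge2r_l$ and $a_{r_l}<9^{-l}/4$. Each unit carries one independent observation from each of a sequence of parity models. Model $l$ has dimension $r_l$, parameter $(\iota_l,\beta_l)$, and response $R_l$. The covariate $X$ collects the covariates of all the models, and $\psi=\sum_{l\ge1}3^{-l}R_l$. The signs $R_l$ can be recovered from $\psi$. The CATE is the orthogonal sum $\tau=\sum_l3^{-l}\iota_l\chi_{\beta_l}$, where $\chi_{\beta_l}$ acts on the covariate of model $l$.

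After $t$ units, let $\hat\chi_l$ be the parity function consistent with the data of model $l$ if there is exactly one, and let it be zero otherwise. The algorithm is $f_t=\sum_{l:\,r_l\le t}3^{-l}\hat\chi_l$.

Give the parameters independent uniform priors. Fix $l$, and put $n=r_l$ and $u=3^{-l}$. Suppose that the event in Lemma~\ref{lem:parity}(iii) occurs for model $l$. Condition on the data, the procedure's seed, and the parameters of all other models. Then $\iota_l$ is a fair coin, and $\chi_{\beta_l}=\hat\chi_l$ when $\iota_l=1$. There are two cases.

If $|\langle\hat g,\hat\chi_l\rangle|\ge u/4$, then $V(\hat g)$ takes two equally likely values that differ by at least $u^2/2$. Hence $|\hat V-V(\hat g)|\ge u^2/4>a_n$ with conditional probability at least $1/2$.

If $|\langle\hat g,\hat\chi_l\rangle|<u/4$, then with conditional probability $1/2$ we have $\iota_l=1$, and so
\[
\|\hat g-\tau\|^2\ge\langle\tau-\hat g,\hat\chi_l\rangle^2\ge9u^2/16 .
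\]
By Lemma~\ref{lem:parity}(ii), $\hat\chi_{l'}=\iota_{l'}\chi_{\beta_{l'}}$ for all $l'<l$, outside an event of unconditional probability at most $l2^{-n/2}$. When this holds and $\iota_l=1$, we have $\|f_n-\tau\|^2\le\sum_{l'>l}9^{-l'}=u^2/8$. Then $V(f_n)-V(\hat g)\ge7u^2/16>a_n$.

At $n=r_l$, the probability in the theorem, averaged over the prior, is therefore at least $0.14-l2^{-r_l/2}$, which tends to $0.14$. By the reverse Fatou lemma, the prior mean of its limit superior is at least $0.14$. Some fixed population thus has a limit superior of at least $1/8$. \qed

\end{document}
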